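\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

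\begin{document}

\title{Scrambled nets on $\R^d$, non-smooth payoffs,\\ and optimal orthogonal transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-Monte Carlo methods with a suitable orthogonal transform are observed to beat Monte Carlo in option pricing problems with hundreds of time steps. We determine how large this gain is, uniformly in the dimension, and which transform is best. We consider scrambled digital nets with $n$ points and payoffs $\psi(A-K)$, where $A$ is a regular function of a Gaussian vector, and we integrate the variance over the strike $K$.

Suppose that the eigenvalues of $\E(\nabla A\nabla A^\top)$ are of order $j^{-2\beta}$. Then, in every dimension $d\ge C\log n$, the eigenvectors give a typical net a variance of exact order $n^{-1}(\log n)^{-\beta}$ for digital payoffs and $n^{-1}(\log n)^{-3\beta}$ for calls, and no orthogonal transform does better. For the arithmetic Asian option $\beta=2$; the principal component construction is optimal and the Brownian bridge is not. For stochastic differential equations with non-commuting noise $\beta=1$, and both are optimal. Scrambled Sobol' points, too, gain at most a power of $\log n$ uniformly in the dimension.
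\end{abstract}

\section{Introduction}\label{sec:intro}

After time discretization, the price of an option in a model driven by Brownian motion usually has the form
\begin{align}\label{eq:problem}
\E\big(\psi(A(X)-K)\big),
\end{align}
where $X$ is a standard Gaussian vector in $\R^d$. The underlying $A$, for instance an average of prices or the terminal value of a stochastic differential equation (SDE), is a smooth function of $X$. The payoff $\psi$ is not smooth: it has a jump for a digital option and a kink for a call. Since the discretization error is reduced by increasing $d$, an error bound for \eqref{eq:problem} should hold uniformly in $d$.

Monte Carlo with $n$ points has variance of order $n^{-1}$ in every dimension. Quasi-Monte Carlo (QMC) often does much better, as Paskov and Traub \cite{PT} observed, and its performance depends on how the Brownian path is generated. Moskowitz and Caflisch \cite{MC} proposed the Brownian bridge construction, and Acworth, Broadie and Glasserman \cite{ABG} the principal component (PCA) construction. Each of these replaces $A(X)$ by $A(UX)$ with an orthogonal matrix $U$. Papageorgiou \cite{Papa} and Wang and Sloan \cite{WS} showed that no single $U$ suits all integrands, so $U$ should be fitted to the problem. Imai and Tan \cite{IT} do this by linearization. Xiao and Wang \cite{XW} and Liu and Owen \cite{LO} use the eigenvectors of the second moment matrix of a gradient, which span the active subspaces of Constantine, Dow and Wang \cite{CDW}. These choices are supported by experiments and by estimates of the effective dimension \cite{CMO}.

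Irrgeher and Leobacher \cite{IL} proposed to explain the effect of $U$ through the norm of the transformed integrand in a weighted Hermite space. They hoped to keep this norm bounded in $d$, and they asked for an algorithm that finds an optimal transform. Behind their work are two questions about the error itself. How much can QMC gain over Monte Carlo for \eqref{eq:problem}, uniformly in $d$? And which $U$ realizes this gain?

To our knowledge both questions have remained open for non-smooth payoffs. For discontinuous integrands in fixed dimension, He and Wang \cite{HW} bound the variance of scrambled nets by $O(n^{-1-1/(2d-1)+\varepsilon})$, which says nothing as $d\to\infty$. Hoyt and Owen \cite{HO} study the mean dimension of ridge functions with kinks and jumps. Preintegration removes the singularity and restores a root mean square error $O(n^{-1+\varepsilon})$, see Griewank et al.\ \cite{GKLS} and Gilbert et al.\ \cite{GKSS}, but it changes the integrand. For SDEs, the bounds of Ouyang, Pan and He \cite{OPH} have constants that grow with the number of time steps. Recently Ouyang, Dick and Ye \cite{ODY} proved the error bound $O(n^{-1+\varepsilon})$ for random lattice rules with the Brownian bridge, uniformly in the number of steps. They assume a constant diffusion matrix and a drift and payoff of Gevrey order less than $3/2$.

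We answer both questions for scrambled digital nets in base $2$, with the variance integrated over an interval of strikes. The answer is governed by the matrix
\[
\Sigma=\E\big(\nabla A\,\nabla A^\top\big).
\]
Let $A$ satisfy a moment condition (Definition~\ref{def:regular}), and let the eigenvalues of $\Sigma$ be of order $j^{-2\beta}$. For a typical net, the smallest variance that any orthogonal transform can achieve is of exact order
\begin{align}\label{eq:rate}
n^{-1}(\log n)^{-\gamma},\qquad \gamma=\beta\ \text{ for digitals},\qquad \gamma=3\beta\ \text{ for calls}.
\end{align}
It is achieved by the eigenvectors of $\Sigma$, which can be computed from sampled gradients (Theorem~\ref{th:main}). Here ``typical'' means that the generating matrices are drawn at random and then kept fixed. For the standard problems we obtain the following exponents $\gamma$.

\begin{center}
\begin{tabular}{llcc}
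\hline
underlying & construction & digital & call\\
\hline
arithmetic average & forward & $\le 1/2$ & $\le 3/2$\\
(Black--Scholes) & Brownian bridge & $3/2$ & $9/2$\\
 & PCA & $2$ & $6$\\
 & any orthogonal transform & $\le2$ & $\le6$\\
\hline
SDE with & Brownian bridge or PCA & $1$ & $3$\\
non-commuting noise & any orthogonal transform & $\le1$ & $\le3$\\
\hline
\end{tabular}
\end{center}

Thus the advantage of these QMC methods survives as $d\to\infty$, but it is logarithmic. This is not a peculiarity of random nets. Scrambled Sobol' points cannot achieve a variance $O(n^{-1-\delta})$ uniformly in $d$ for any $\delta>0$ and any choice of transforms (Theorem~\ref{th:sobol}). We also show that no transform brings these integrands close to a ball of moderate radius in a weighted Hermite space (Corollary~\ref{cor:hermite}).

At practical sample sizes, \eqref{eq:rate} is hard to distinguish from a power of $n$. For the digital Asian option with PCA the root mean square error is of order $n^{-1/2}/\log n$. On a log-log plot this function has slope between $-0.62$ and $-0.58$ for $2^{12}\le n\le2^{18}$, and the rate reported for this example in \cite{GKLS} is about $n^{-0.6}$. This comparison is only an illustration, since our bounds contain unspecified constants.

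The reason for \eqref{eq:rate} is as follows. The payoff is a superposition of waves $e^{\ii\omega A}$, and such a wave involves about $\omega^{1/\beta}$ coordinates at once, even in the best basis. A typical net with $n$ points resolves interactions among about $\log n$ coordinates. Hence the frequencies above $(\log n)^\beta$ are integrated at the Monte Carlo rate. Separating frequencies by averaging over a translation, here the strike, is a standard device in discrepancy theory, see Beck and Chen \cite{BC}. The observation that a random net is likely to integrate a given set of $o(n)$ Walsh functions exactly is the basis of median QMC methods, see Pan and Owen \cite{PO} and Pan \cite{Pan}.

Section~\ref{sec:nets} collects what we need about the Haar expansion and scrambled nets. In Section~\ref{sec:main} we prove the lower and upper bounds and identify the optimal transform. Section~\ref{sec:examples} verifies the hypotheses for Asian options and for SDEs. Section~\ref{sec:conclusion} lists open problems.

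\section{Haar expansion and scrambled nets}\label{sec:nets}

Let $d\in\N\cup\{\infty\}$ and let $X=(X_j)_{j\le d}$ have independent standard normal entries. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\|\cdot\|_q$ for the $L^q$-norm with respect to the law of $X$. The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $n$, $d$ or the orthogonal transform.

\subsection{Haar expansion}

A \emph{cell of depth} $k\ge0$ is an interval $\Phi^{-1}\big((i2^{-k},(i+1)2^{-k})\big)$ with $0\le i<2^k$. Let $E_{j,k}$ be the conditional expectation that averages the $j$-th variable over its cell of depth $k$. Put $P_{j,0}=E_{j,0}$ and $P_{j,k}=E_{j,k}-E_{j,k-1}$. For a multi-index $a\in\N_0^d$ with finitely many non-zero entries let
\[
P_a=\prod_jP_{j,a_j},\qquad \|a\|=\sum_j\max(a_j-1,0).
\]
The $P_a$ are mutually orthogonal projections with sum $\id$. For a set $S$ of multi-indices we write $P_S=\sum_{a\in S}P_a$. Every $F\in L^2$ defines a measure $\mu_F(S)=\|P_SF\|_2^2$ on the multi-indices, and $\mu_F(a_j>k)=\|F-E_{j,k}F\|_2^2$.

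The function $\varphi\circ\Phi^{-1}$ is concave and symmetric on $[0,1]$ and vanishes at the end points. This has two consequences. On every bounded cell, $\varphi$ varies by a factor of at most $2$. And for $i\ge2$, the $i$-th cell of a given depth, counted from the nearer end, has length at most $C/(i-1)$.

\begin{lemma}\label{lem:poincare}
There are functions $\eta_k:\R\to[0,1]$ with $\E(\eta_k(X_1))\le C2^{-k}$ such that, for every finite set $u$ of indices and all $k_j\ge0$,
\[
\mu_F(a_j>k_j\text{ for all }j\in u)\le\E\Big(|\partial_uF|^2\prod_{j\in u}\eta_{k_j}(X_j)\Big),
\]
where $\partial_u=\prod_{j\in u}\partial_j$, whenever the derivatives involved are square-integrable.
\end{lemma}

\begin{proof}
On a cell of depth $k$ and length $w\le\infty$ set $\eta_k=\min(1,w^2)$. The bound on the lengths gives $\E(\eta_k(X_1))\le C2^{-k}$. The Gaussian measure restricted to the cell satisfies the Poincar\'e inequality with constant $1$ by Brascamp and Lieb \cite{BL}, and with constant $w^2$ by comparison with Lebesgue measure. The left-hand side equals $\|\prod_{j\in u}(\id-E_{j,k_j})F\|_2^2$, so it remains to apply the Poincar\'e inequality in one variable after the other.
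\end{proof}

\subsection{Scrambled nets}

Let $n=2^m$. A digital net is given by matrices $G_j\in\F_2^{\N\times m}$. The $j$-th coordinate of the point with index $i\in\F_2^m$ has the binary digits $G_ji$. We apply Owen's nested uniform scrambling and then $\Phi^{-1}$ in each coordinate, and we write $Q(f)$ for the average of $f$ over the resulting points. Then $Q(f)$ is an unbiased estimator of $\E(f(X))$, and by Owen \cite{Owen},
\begin{align}\label{eq:owen}
\Var(Q(f))=\frac1n\sum_{a\ne0}\Gamma_a\|P_af\|_2^2 .
\end{align}
Linear scrambling with a digital shift has the same variance, see Matou\v{s}ek \cite{Mat}. For a digital net, Owen's formula for the gain coefficients reads
\begin{align}\label{eq:gain}
\Gamma_a=\sum_{i\in N_a}(-1)^{g_ai}.
\end{align}
Here $N_a$ is the common kernel of the $\|a\|$ rows obtained by taking the first $a_j-1$ rows of each $G_j$ with $a_j>0$, and $g_a$ is the sum of the $a_j$-th rows of these matrices. So $\Gamma_a=|N_a|$ if $g_a$ lies in the span of those $\|a\|$ rows, and $\Gamma_a=0$ otherwise.

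For a family $(f_K)_{K\in I}$ of integrands with $\int_I\Var(f_K)\,dK<\infty$, and a set $S\not\ni0$, put
\begin{align}\label{eq:V}
\cV=\int_I\Var(Q(f_K))\,dK,\qquad \cE(S)=\int_I\|P_Sf_K\|_2^2\,dK .
\end{align}
By a \emph{random net} we mean one whose matrices have independent uniform entries. The variance in \eqref{eq:V} always refers to the scrambling of a fixed net. Statements about $\cV$ that hold with a certain probability refer to the choice of the matrices.

\begin{lemma}\label{lem:typical}
Consider a random net and let $\delta\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\|a\|\ge2m$ for all $a\in S$, then $\cV\ge\cE(S)/(2n)$ with probability at least $1-2/n$.
\item If $\sum_{a\notin S}2^{\|a\|}\le\sqrt n$, then $\cV\le\cE(S)/(\delta n)$ with probability at least $1-\delta-n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\ne0$ the row $g_a$ is uniform and independent of the rows defining $N_a$. Hence \eqref{eq:gain} gives
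\[
\E(\Gamma_a)=1,\qquad\Prob(\Gamma_a\ne0)\le2^{\|a\|}/n,\qquad\Prob(\Gamma_a\neq1)\le\Prob(N_a\ne\{0\})\le n2^{-\|a\|}.
\]
In (i), the set $S'=\{a\in S:\Gamma_a\ne1\}$ satisfies $\E(\cE(S'))\le\cE(S)/n$. In (ii), with probability at least $1-n^{-1/2}$ we have $\Gamma_a=0$ for all non-zero $a\notin S$. Both claims now follow from \eqref{eq:owen} and Markov's inequality.
\end{proof}

For the Sobol' sequence let $e_1\le e_2\le\dots$ be the degrees of the underlying polynomials. They satisfy $2^{e_j}\le Cj\log^2(j+1)$, see \cite{Sobol}. For all direction numbers, the sequence is a $(0,\boldsymbol e,s)$-sequence, see Tezuka \cite{Tez}. In particular, let $u$ be finite and $m'=\sum_{j\in u}e_j$. Then each dyadic box with side $2^{-e_j}$ for $j\in u$, and side $1$ otherwise, contains exactly one of the first $2^{m'}$ points.

\begin{lemma}\label{lem:sobol}
Suppose that every $a\in S$ has at least $m$ indices $j$ with $a_j>e_j$. Then the first $n$ Sobol' points satisfy $\cV\ge\cE(S)/n$.
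\end{lemma}

\begin{proof}
For $a\in S$ let $u$ be the set of these indices. Then $m'\ge m$, so the first $n$ points lie in different boxes. A point with index in $N_a$ lies in the same box as the point with index $0$. Hence $N_a=\{0\}$ and $\Gamma_a=1$.
\end{proof}

\section{The variance under orthogonal transforms}\label{sec:main}

\subsection{Regular underlyings and payoffs}

We write $\mathbb D^{k,q}$ for the Gaussian Sobolev spaces, see Nualart \cite{Nua}. The tensor $\nabla^kF$ of $k$-th derivatives is measured in the Hilbert--Schmidt norm. For $d=\infty$, directions $v$ and orthogonal transforms refer to $\ell^2$.

\begin{definition}\label{def:regular}
A function $A$ that belongs to all $\mathbb D^{k,q}$ is called \emph{regular}, with constants $\Lambda=(\Lambda_{k,q})$, if $\E(|\nabla A|^2)\le1$ and
\begin{align}\label{eq:regular}
\|\nabla^k\partial_vA\|_q\le\Lambda_{k,q}\|\partial_vA\|_2\qquad\text{for all directions }v\text{ and all }k\ge0,\ q\ge2.
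\end{align}
\end{definition}

The first condition is only a normalization. By the Poincar\'e inequality it implies $\Var(A)\le1$. Condition \eqref{eq:regular} is invariant under orthogonal transforms. By hypercontractivity it holds for all polynomials, with constants that depend only on the degree.

From now on $A$ is regular. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\Sigma=\E(\nabla A\nabla A^\top)$. For an orthogonal transform $U$ with columns $u_j$ put
\[
\kappa_j=\kappa_j(U)=\|\partial_{u_j}A\|_2=(u_j^\top\Sigma u_j)^{1/2},\qquad\kappa_J^2=\sum_{j\in J}\kappa_j^2 .
\]
Let $\tau_U(M)$ be the sum of the $\kappa_j^2$ after the $M$ largest have been removed. By Ky Fan's maximum principle,
\begin{align}\label{eq:fan}
\tau_U(M)\ge\sum_{j>M}\lambda_j\ge M\lambda_{2M}\qquad\text{for every }U.
\end{align}

Our integrands are $f_K(x)=\psi(A(Ux)-K)$, $K\in I$, and $\cV$ and $\cE$ are given by \eqref{eq:V}. We allow two kinds of payoffs, and we measure their roughness by a function $\cT$.
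\begin{enumerate}[(P1)]
\item $\psi\in L^2(\R)$, $I=\R$, and $\cT(\Omega)=\int_{|\omega|\ge\Omega}|\hat\psi(\omega)|^2d\omega$, where $\hat\psi$ is the Fourier transform.
\item $\psi$ is the digital payoff $\psi_0=1_{(0,\infty)}$ or the call payoff $\psi_1=\max(\cdot,0)$, the interval $I$ is bounded, and $\cT(\Omega)=\Omega^{-2\nu-1}$ for $\psi=\psi_\nu$.
\end{enumerate}
Constants may depend on $\Lambda$, on the payoff, and on the constants in the hypotheses. In proofs we replace $A$ by $A\circ U$, so that $U=\id$. For $\psi\in L^2(\R)$, Plancherel's theorem in the variable $K$ gives
\begin{align}\label{eq:plancherel}
\int_\R\|P_S\psi(A-K)\|_2^2\,dK=\frac1{2\pi}\int_\R|\hat\psi(\omega)|^2\,\|P_Se^{\ii\omega A}\|_2^2\,d\omega .
\end{align}

\subsection{Lower bounds}\label{ssec:lower}

We first show that redrawing a set $J$ of coordinates within their cells changes $A$ by an amount proportional to $\kappa_J$. Fix $\ell_1\ge2$ with $\Lambda_{0,4}^22^{(1-\ell_1)/2}\le1/2$, and let $Z=\Phi^{-1}((2^{-\ell_1},1-2^{-\ell_1}))$. Given $\ell\ge\ell_1$ and a finite set $J$, construct $X'$ from $X$ as follows. For each $j\in J$ with $X_j\in Z$, redraw $X_j$ independently from the Gaussian law on its cell of depth $\ell$. Keep all other coordinates.

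Let $E_j'$ be the corresponding conditional expectation. It averages over the cell if $x_j\in Z$, and it is the identity otherwise. With $E_J'=\prod_{j\in J}E_j'$ we have
\begin{align}\label{eq:resample}
\E\big(|F(X)-F(X')|^2\big)=2\|F-E'_JF\|_2^2 .
\end{align}

\begin{lemma}\label{lem:resample}
There are $\ell_0\ge\ell_1$ and $c,C>0$, depending only on $\Lambda$, such that for all $\ell\ge\ell_0$ and all finite $J$ the difference $\Delta=A(X)-A(X')$ satisfies
\[
c\,2^{-\ell}\kappa_J\le\|\Delta\|_2\le\|\Delta\|_4\le C\,2^{-\ell}\kappa_J .
\]
\end{lemma}

\begin{proof}
Each cell of depth $\ell$ in $Z$ has length between $c2^{-\ell}$ and $C2^{-\ell}$, and $\varphi$ varies on it by a factor of at most $2$. So, with norms and the mean $\bar g$ taken on this cell, the elementary inequalities for intervals give
\[
\|g-\bar g\|_q\le C2^{-\ell}\|g'\|_q\quad(q=2,4),\qquad\|g'\|_2^2\le C\big(4^\ell\|g-\bar g\|_2^2+4^{-\ell}\|g''\|_2^2\big).
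\]
Put $D_j=\id-E'_j$. We sum over the cells, integrate over the other variables and use \eqref{eq:regular}. For $i\ne j$ this yields
\begin{gather*}
\|D_jA\|_4\le C2^{-\ell}\kappa_j,\qquad\|D_iD_jA\|_2\le C4^{-\ell}\|\partial_i\partial_jA\|_2,\\
\|1_Z(X_j)\partial_jA\|_2^2\le C\big(4^\ell\|D_jA\|_2^2+4^{-\ell}\kappa_j^2\big).
\end{gather*}
By the Cauchy--Schwarz inequality and the choice of $\ell_1$, the last left-hand side is at least $\kappa_j^2/2$. Hence $\|D_jA\|_2^2\ge c4^{-\ell}\kappa_j^2$ for large $\ell$. The $D_j$ are commuting orthogonal projections, so Bonferroni's inequality applies:
\[
\|A-E_J'A\|_2^2\ge\sum_{j\in J}\|D_jA\|_2^2-\sum_{i<j\text{ in }J}\|D_iD_jA\|_2^2\ge\big(c4^{-\ell}-C16^{-\ell}\Lambda_{1,2}^2\big)\kappa_J^2 .
\]
With \eqref{eq:resample} this proves the lower bound for large $\ell$.

For the upper bound let $J=\{j_1,j_2,\dots\}$. Then $A-E'_JA$ is the sum of the reverse martingale differences $E'_{j_1}\cdots E'_{j_{k-1}}D_{j_k}A$. The inequalities of Burkholder and Minkowski give $\|A-E_J'A\|_4^2\le C\sum_{j\in J}\|D_jA\|_4^2\le C4^{-\ell}\kappa_J^2$. Finally, $\|\Delta\|_4\le2\|A-E_J'A\|_4$.
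\end{proof}

\begin{proposition}\label{prop:wave}
There are $c_0\in(0,1)$ and $C_0\ge1$, depending only on $\Lambda$, with the following property. Let $J_1,\dots,J_M$ be disjoint finite sets with $\kappa_{J_i}\ge\theta>0$, and let $\ell\ge1$. Let $S$ consist of those $a$ for which at least $c_0M$ of the sets $J_i$ contain an index $j$ with $a_j>\ell$. Then
\[
\|P_Se^{\ii\omega A}\|_2^2\ge c_0\qquad\text{for all }|\omega|\ge\Omega:=C_02^\ell/\theta .
\]
\end{proposition}

\begin{proof}
Let $F=e^{\ii\omega A}$ and $C_0=2^{\ell_0}$, and let $y_0\in(0,1]$ be a small constant. For each $i$ there is a depth $\ell'\ge\max(\ell,\ell_0)$ such that $y=|\omega|2^{-\ell'}\kappa_{J_i}$ lies in $(y_0/2,y_0]$. Redraw the coordinates in $J_i$ at depth $\ell'$. Since $2-2\cos x\ge x^2-x^4/12$, Lemma~\ref{lem:resample} gives
\[
\E\big(|F(X)-F(X')|^2\big)\ge cy^2-Cy^4\ge4c_0
\]
for suitable $y_0$ and $c_0$. The range of $E'_{J_i}$ contains that of $\prod_{j\in J_i}E_{j,\ell}$. So \eqref{eq:resample} implies
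\[
\mu_F(a_j>\ell\text{ for some }j\in J_i)=\Big\|F-\prod_{j\in J_i}E_{j,\ell}F\Big\|_2^2\ge\|F-E'_{J_i}F\|_2^2\ge2c_0 .
\]
Now $\mu_F$ is a probability measure. Under $\mu_F$, the number of sets $J_i$ that contain an index with $a_j>\ell$ is at most $M$ and has mean at least $2c_0M$. Hence it is at least $c_0M$ with probability at least $c_0$.
\end{proof}

In case (P2), a lower bound requires the strikes to lie where $A$ takes its values. We say that $I$ \emph{covers} $A$, with margin $\rho\in(0,1]$, if
\[
\Prob\big(\operatorname{dist}(A,\R\setminus I)<\rho\big)\le c_0/4 .
\]
By Chebyshev's inequality this holds with $\rho=1$ if $I$ contains the interval with centre $\E(A)$ and radius $1+2/\sqrt{c_0}$. \emph{In all lower bounds for {\rm(P2)} we assume that $I$ covers $A$}, and constants may depend on $\rho$.

\begin{proposition}\label{prop:lower}
With $S$ and $\Omega$ as in Proposition~\ref{prop:wave}, we have $\cE(S)\ge c\,\cT(\Omega)$.
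\end{proposition}

\begin{proof}
In case (P1) this follows from \eqref{eq:plancherel}. In case (P2) consider the finite differences
\[
B=\psi_0(\cdot+\varepsilon)-\psi_0\quad(\nu=0),\qquad B=\psi_1(\cdot+\varepsilon)-2\psi_1+\psi_1(\cdot-\varepsilon)\quad(\nu=1).
\]
We have $B=\varepsilon^\nu B_\nu(\cdot/\varepsilon)$ with a fixed function $B_\nu$ supported in $[-1,1]$. Choose $b\in(0,1]$ such that at least half of $\int|\hat B_\nu|^2$ comes from $|\omega|\ge b$, and set $\varepsilon=b\rho/(2\Omega)$. Since $\theta\le1$, we have $\Omega\ge1$ and $\varepsilon\le\rho/2$. Write $b_\varepsilon=\int B^2=c\,\varepsilon^{2\nu+1}$. By \eqref{eq:plancherel} and Proposition~\ref{prop:wave},
\[
\int_\R\|P_SB(A-K)\|_2^2\,dK\ge c_0b_\varepsilon/2 .
\]
Let $I'=\{K:\operatorname{dist}(K,\R\setminus I)\ge\rho/2\}$. If $\operatorname{dist}(A,\R\setminus I)\ge\rho$, then $B(A-K)=0$ for all $K\notin I'$. Hence the strikes outside $I'$ contribute at most $c_0b_\varepsilon/4$ to the last integral. For $K\in I'$, the function $B(A-K)$ is a combination of $f_{K-\varepsilon}$, $f_K$ and $f_{K+\varepsilon}$ whose coefficients have absolute sum at most $4$. Therefore $16\,\cE(S)\ge c_0b_\varepsilon/4$.
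\end{proof}

\begin{lemma}\label{lem:groups}
If $\theta^2=\tau_U(M)/(2M)>0$, there are $M$ disjoint finite sets $J_i$ with $\kappa_{J_i}\ge\theta$.
\end{lemma}

\begin{proof}
If $M$ of the $\kappa_j$ are at least $\theta$, take singletons. Otherwise every term of the sum $\tau_U(M)$ is smaller than $\theta^2$. Collect these terms one by one, and close a set as soon as its sum reaches $\theta^2$. Each closed set has sum below $2\theta^2$. If fewer than $M$ sets were closed, we would have $\tau_U(M)\le(2M-1)\theta^2$, a contradiction.
\end{proof}

For $n=2^m$ we write from now on
\[
M_n=\lceil2m/c_0\rceil .
\]

\begin{theorem}\label{th:lower}
Let $U$ be any orthogonal transform with $\tau_U(M_n)>0$. Then a random net satisfies, with probability at least $1-2/n$,
\[
\cV\ge\frac cn\,\cT\Big(C\sqrt{M_n/\tau_U(M_n)}\Big).
\]
In particular, $\cV\ge cn^{-1}\cT(C\lambda_{2M_n}^{-1/2})$ if $\lambda_{2M_n}>0$.
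\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:lower} with $\ell=1$ and the sets from Lemma~\ref{lem:groups}. Every $a\in S$ has at least $2m$ entries larger than $1$, so $\|a\|\ge2m$. Now use Lemma~\ref{lem:typical}(i) and \eqref{eq:fan}.
\end{proof}

The transform in Theorem~\ref{th:lower} may depend on $A$, $\psi$ and $n$, but it is chosen before the net is drawn. For Sobol' points no such restriction is needed.

\begin{theorem}\label{th:sobol}
Consider the first $n$ Sobol' points in dimension $d\ge2M_n$, and let $\beta>0$.
\begin{enumerate}[(i)]
\item If $\kappa_j(U)\ge cj^{-\beta}$ for at least $M_n$ indices $j\le2M_n$, then $\cV\ge cn^{-1}\cT\big(Cm^{\beta+1}\log^2(m+1)\big)$.
\item If $d<\infty$ and $\lambda_{2M_n}\ge cM_n^{-2\beta}$, then $\cV\ge cn^{-1}\cT\big(Cm^\beta d\log^2(d+1)\big)$ for all $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:lower} with Lemma~\ref{lem:sobol}. In (i) take singletons and $\ell=e_{2M_n}$. In (ii) take the sets from Lemma~\ref{lem:groups} and $\ell=e_d$, and use \eqref{eq:fan}.
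\end{proof}

Part (ii) with $d=2M_n$ shows that, for calls and digitals, no choice of transforms gains more than a power of $\log n$ uniformly in $d$.

\subsection{Upper bounds}\label{ssec:upper}

We now assume that
\begin{align}\label{eq:decay}
\kappa_j(U)\le Cj^{-\beta}\quad\text{for all }j,\qquad\text{where }\beta>1/2 .
\end{align}
For $s\in\N$ define
\[
L_s(a)=\sum_{j:\,a_j>0}\big(2a_j+2\max(0,\log_2(j/s))\big).
\]
One may think of $L_s(a)$ as the number of bits needed to describe a Walsh function in the range of $P_a$. It is non-increasing in $s$, and
\begin{align}\label{eq:count}
\sum_a2^{\|a\|-L_s(a)}=\prod_j\Big(1+\tfrac12\min(1,s^2/j^2)\Big)\le e^s .
\end{align}
The next lemma says that a function of $A$ with frequencies up to $s^\beta$ is concentrated on multi-indices with $L_s(a)=O(s)$.

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:decay} and let $p,s\in\N$. Let $g\in C^p(\R;\mathbb C)$ satisfy $|g^{(k)}|\le s^{\beta k}$ for $1\le k\le p$, and let $F=g(A)$ have variance at most $1$. Then
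\[
\int L_s^p\,d\mu_F\le Cs^p,
\]
where $C$ depends on $p$ but not on $s$ or $g$.
\end{lemma}

\begin{proof}
Let $\mu$ be the restriction of $\mu_F$ to $a\ne0$. It has mass at most $1$. We split $L_s=L'+L''$ into the sums over $j\le s$ and $j>s$.

\emph{The indices $j\le s$.} By Lemma~\ref{lem:poincare} and \eqref{eq:regular},
\[
\mu(a_j>k)\le s^{2\beta}\|\eta_k(X_j)\|_2\|\partial_jA\|_4^2\le C(s/j)^{2\beta}2^{-k/2}.
\]
Hence $\|a_j\|_{L^p(\mu)}\le C(1+\log(s/j))$. Minkowski's inequality gives $\|L'\|_{L^p(\mu)}\le Cs$.

\emph{The indices $j>s$.} Below, $u$ and $v$ run over non-empty sets of indices larger than $s$. Put $h_j=(1+\log_2(j/s))^p$. Every summand of $L''$ is at least $1$, so expanding the power gives
\[
L''(a)^p\le C\sum_{|u|\le p}\ \prod_{j\in u}h_ja_j^p .
\]
The function $w=\sum_{k\ge1}k^p\eta_{k-1}$ has finite Gaussian moments of all orders, because $0\le\eta_k\le1$ and $\E(\eta_k(X_1))\le C2^{-k}$. Let $W_j=h_jw(X_j)$. We sum over the possible values $k_j\ge1$ of $a_j$, $j\in u$, and apply Lemma~\ref{lem:poincare} with depths $k_j-1$. This gives
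\[
\int(L'')^p\,d\mu\le C\,\E\Big(\sum_{|u|\le p}|\partial_uF|^2\prod_{j\in u}W_j\Big).
\]
By the chain rule, $\partial_uF=\sum_\pi g^{(|\pi|)}(A)\prod_{v\in\pi}\partial_vA$, where $\pi$ runs over the partitions of $u$. Therefore
\begin{align}\label{eq:products}
\int(L'')^p\,d\mu\le C\sum_{r_1+\dots+r_t\le p}\E(R_{r_1}\cdots R_{r_t}),\qquad R_r=s^{2\beta}\sum_{|v|=r}|\partial_vA|^2\prod_{j\in v}W_j,
\end{align}
where $t\ge1$ and all $r_i\ge1$.

Fix $\varepsilon\in(0,1]$ with $\varepsilon(p-1)<2\beta-1$, and let $W_j^*=\max_{s<i\le j}W_i$. For every $q$ we have $\|W_j^*\|_q\le C_qj^{1/q}(1+\log j)^p$. Since $q$ may be increased, this implies $\|W_j^*\|_q\le C_qj^\varepsilon$. Ordering the sets $v$ by their largest element, we get
\[
R_r\le s^{2\beta}\sum_{j>s}W_j(W_j^*)^{r-1}|\nabla^{r-1}\partial_jA|^2 .
\]
H\"older's inequality, \eqref{eq:regular} and \eqref{eq:decay} now give, for $r\le p$,
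\[
\|R_r\|_p\le Cs^{2\beta}\sum_{j>s}h_j\,j^{\varepsilon(r-1)-2\beta}\le Cs^{1+\varepsilon(r-1)}\le Cs^r .
\]
So every term in \eqref{eq:products} is at most $Cs^p$.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:decay}, and suppose that $\cT(\Omega)\le C\Omega^{-2\alpha}$ for $\Omega\ge1$, where $\alpha>0$. For $m\ge8$ let $s=\lfloor m/8\rfloor$ and $S=\{a:L_s(a)>m/4\}$. Then
\[
\sum_{a\notin S}2^{\|a\|}\le\sqrt n\qquad\text{and}\qquad\cE(S)\le Cm^{-2\alpha\beta}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:count} the first sum is at most $2^{m/4}e^{m/8}\le2^{m/2}$.

Fix an integer $p>2\alpha\beta$. For $|\omega|\le s^\beta$ apply Lemma~\ref{lem:moment} to $e^{\ii\omega A}$, with $s'=\lceil\max(1,|\omega|)^{1/\beta}\rceil\le s$ in place of $s$. Since $L_s\le L_{s'}$, Markov's inequality gives $\|P_Se^{\ii\omega A}\|_2^2\le C(s'/m)^p$. Together with the trivial bound $1$ we obtain, for all $\omega$,
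\[
\|P_Se^{\ii\omega A}\|_2^2\le C\min\Big(1,\big((1+|\omega|)/m^\beta\big)^{p/\beta}\Big).
\]
In case (P1) insert this into \eqref{eq:plancherel} and sum over dyadic ranges of $|\omega|$. As $p/\beta>2\alpha$, the result is $O(m^{-2\alpha\beta})$.

In case (P2) write $\psi_\nu=\chi\psi_\nu+(1-\chi)\psi_\nu$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The Fourier transform of $\chi\psi_\nu$ is $O((1+|\omega|)^{-\nu-1})$, so this part falls under (P1). The second part is smooth with bounded derivatives of all positive orders. By the Poincar\'e inequality, a fixed multiple of any of its translates satisfies the hypotheses of Lemma~\ref{lem:moment} with $s=1$. It therefore contributes at most $C|I|m^{-p}$.
\end{proof}

\subsection{The optimal transform}

We can now put the two bounds together. For digitals $\alpha=1/2$ below, and for calls $\alpha=3/2$.

\begin{theorem}\label{th:main}
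Let $A$ be regular, let $\beta>1/2$ and $\alpha>0$, and suppose that
\[
cj^{-2\beta}\le\lambda_j\le Cj^{-2\beta}\quad(j\le d),\qquad c\,\Omega^{-2\alpha}\le\cT(\Omega)\le C\,\Omega^{-2\alpha}\quad(\Omega\ge1).
\]
In case {\rm(P2)} let $I$ cover $A$. Let $n=2^m$ with $m\ge8$, let $2M_n\le d\le\infty$, and let $\delta\in(0,1)$.
\begin{enumerate}[(i)]
\item For every orthogonal transform $U$, a random net satisfies
\[
\cV\ge c\,n^{-1}(\log n)^{-2\alpha\beta}\qquad\text{with probability at least }1-2/n .
\]
\item If the columns of $U$ are the eigenvectors of $\Sigma$, or more generally if \eqref{eq:decay} holds, then a random net satisfies
\[
\cV\le C\delta^{-1}n^{-1}(\log n)^{-2\alpha\beta}\qquad\text{with probability at least }1-\delta-n^{-1/2}.
\]
\item Let $d<\infty$, and let $\hat\Sigma$ be the average of $N\ge4\Lambda_{0,4}^4d^2/\delta$ independent samples of $\nabla A\nabla A^\top$. With probability at least $1-\delta$, the ordered eigenvectors of $\hat\Sigma$ satisfy $\kappa_j^2\le3\lambda_j$ for all $j$, so that {\rm(ii)} applies to them.
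\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{th:lower}. Part (ii) follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:typical}(ii), since $\kappa_j^2=\lambda_j$ for the eigenvectors.

For (iii) put $y=\Sigma^{-1/2}\nabla A$. By \eqref{eq:regular} each entry of $y$ has $L^4$-norm at most $\Lambda_{0,4}$, so $\E(|y|^4)\le\Lambda_{0,4}^4d^2$. The expected squared Hilbert--Schmidt norm of $\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-\id$ is therefore at most $\Lambda_{0,4}^4d^2/N\le\delta/4$. So with probability at least $1-\delta$ we have $\Sigma/2\le\hat\Sigma\le3\Sigma/2$. Then $\kappa_j^2\le2\lambda_j(\hat\Sigma)\le3\lambda_j$.
\end{proof}

The optimal transform depends only on the underlying. The same $U$ serves all payoffs in the theorem and all $n$.

The lower bound also limits what smoothing the payoff can achieve. Let $d=\infty$ and $\kappa_j(U)\ge cj^{-\beta}$, and suppose that in case (P1) typical nets satisfy $\cV=O(n^{-1-\delta})$ for some $\delta>0$. Then Theorem~\ref{th:lower} forces $\cT(\Omega)\le C\exp(-c\,\Omega^{1/\beta})$, that is, $\psi$ must be of Gevrey order $\beta$. For the Asian option with the Brownian bridge we shall find $\beta=3/2$. The same number bounds the Gevrey order in the hypotheses of \cite{ODY}.

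Finally we return to the spaces of \cite{IL}. Their norms are $\|g\|_r^2=\sum_kr(k)^{-1}\hat g(k)^2$, where $\hat g(k)$ are the Hermite coefficients. Both weighted families in \cite{IL} satisfy $r(k)\le\prod_{j:\,k_j>0}\gamma_j$. We take $1\ge\gamma_1\ge\gamma_2\ge\dots$.

\begin{corollary}\label{cor:hermite}
Let $A$ be regular with $\lambda_j\ge cj^{-2\beta}$ for $j\le d$, and let $t\in\N$ with $d\ge2\lceil t/c_0\rceil$. There are $c,C>0$, independent of $t$, such that with $\varepsilon^2=c\,\cT(Ct^\beta)$ the following holds for every $U$. If $\int_I\|f_K-g_K\|_2^2\,dK\le\varepsilon^2$, then
\[
\int_I\|g_K\|_r^2\,dK\ge\frac{\varepsilon^2}{\gamma_1\cdots\gamma_t}.
\]
\end{corollary}

\begin{proof}
Let $S$ be the set of all $a$ with at least $t$ non-zero entries. Proposition~\ref{prop:lower}, Lemma~\ref{lem:groups} and \eqref{eq:fan} with $M=\lceil t/c_0\rceil$ give $\cE(S)\ge4\varepsilon^2$ for suitable $c$ and $C$. Hence $\int_I\|P_Sg_K\|_2^2\,dK\ge\varepsilon^2$. The range of $P_S$ is the sum of the ANOVA spaces of order at least $t$. It is also spanned by the Hermite polynomials that involve at least $t$ variables. So $\|P_Sg\|_2^2\le\gamma_1\cdots\gamma_t\|g\|_r^2$.
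\end{proof}

For calls and digitals, with $\gamma_j\to0$ and $d$ large, an approximation within a small distance $\varepsilon$ thus has norm at least $\exp(c\varepsilon^{-1/(\alpha\beta)})$, whatever the transform.

\section{Functionals of Brownian motion}\label{sec:examples}

In this section $\psi=\psi_\nu$ with $\nu\in\{0,1\}$, and $m$ is sufficiently large. We write $\asymp$ for two-sided bounds with constants independent of the discretization. We say that $\cV$ is \emph{typically of order} $n^{-1}m^{-\gamma}$ if the bounds (i) and (ii) of Theorem~\ref{th:main} hold for the transform in question with $\gamma$ in place of $2\alpha\beta$. We tacitly divide $A$ by a fixed constant so that $\E(|\nabla A|^2)\le1$.

\subsection{Asian options}

Let $t_k=k/d$ and $B_{t_k}=d^{-1/2}\sum_{i\le k}X_i$. For fixed $S_0,\sigma>0$ and $\varrho\in\R$ consider the average
\[
A=\frac1d\sum_{k=1}^dS_0\exp\big((\varrho-\sigma^2/2)t_k+\sigma B_{t_k}\big).
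\]
A direction $v\in\R^d$ moves the path by $V_k=d^{-1/2}\sum_{i\le k}v_i$. The forward construction is $U=\id$. For the Brownian bridge, where $d$ is a power of $2$, the paths $V$ belonging to the columns of $U$ are the Schauder functions. For PCA the $j$-th path is
\begin{align}\label{eq:pca}
V_k=\frac{\sin(2k\chi_j)}{\sqrt{d(2d+1)}\,\sin\chi_j},\qquad\chi_j=\frac{(2j-1)\pi}{4d+2},
\end{align}
see for instance \cite{GKSS}.

\begin{proposition}\label{prop:asian}
The average $A$ is regular with constants independent of $d$, and $\lambda_j\asymp j^{-4}$. Moreover, $\kappa_j\asymp j^{-2}$ for PCA, $\kappa_j\asymp j^{-3/2}$ for the Brownian bridge, and $\kappa_j\ge cd^{-1/2}$ for $j\le d/2$ for the forward construction.
\end{proposition}

\begin{proof}
Let $M_k^\sigma=\exp(\sigma B_{t_k}-\sigma^2t_k/2)$, $M_0^\sigma=1$, and $\bar V_i=d^{-1}\sum_{k\ge i}e^{\varrho t_k}V_k$. Summation by parts gives
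\[
\partial_vA=\sigma S_0Y^\sigma,\qquad Y^\sigma=\bar V_1+\sum_{i=1}^d\bar V_i(M_i^\sigma-M_{i-1}^\sigma).
\]
The martingale increments are orthogonal and have second moments of order $1/d$. So for each fixed $\sigma>0$,
\begin{align}\label{eq:asiannorm}
\|Y^\sigma\|_2^2\asymp\bar V_1^2+\frac1d\sum_{i=1}^d\bar V_i^2 .
\end{align}
Let $T_\vartheta$ multiply the $l$-th Wiener chaos by $\vartheta^l$. Then $Y^\sigma=T_\vartheta Y^{\sigma/\vartheta}$. By hypercontractivity, $\|\nabla^kF\|_q\le q^{l/2}l^{k/2}\|F\|_2$ for $F$ in the $l$-th chaos, $l\ge1$. With $\vartheta=1/(2\sqrt q)$ this gives $\|\nabla^kY^\sigma\|_q\le C_{k,q}\|Y^{\sigma/\vartheta}\|_2$. Applying \eqref{eq:asiannorm} to both $\sigma$ and $\sigma/\vartheta$ proves \eqref{eq:regular}.

Let $L$ be the lower triangular matrix with entries $1/d$, and let $D=\operatorname{diag}(e^{\varrho t_k})$. The singular values of $L$ are $s_j=1/(2d\sin\chi_j)\asymp1/j$, and the columns of the PCA transform are its right singular vectors. We have $d^{-1}\sum_i\bar V_i^2=|L^\top DLv|^2$ and $L^\top DL\ge cL^\top L$. Hence \eqref{eq:asiannorm} gives $\lambda_j\ge cs_j^4$. For the $j$-th PCA direction it gives $\kappa_j\ge c\,v^\top L^\top DLv\ge cs_j^2$.

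Sums of consecutive terms $\sin(2k\chi_j)$ are bounded by $1/\sin\chi_j$. So \eqref{eq:pca} and summation by parts give $|\bar V_i|\le Cj^{-2}$, and thus $\kappa_j\le Cj^{-2}$ for PCA. This bounds $\E(|\nabla A|^2)=\sum_j\kappa_j^2$ uniformly in $d$, and by \eqref{eq:fan} it implies $\lambda_j\le Cj^{-4}$.

The $j$-th Schauder function is non-negative, has height of order $j^{-1/2}$ and has support of length of order $1/j$. Hence $0\le\bar V_i\le\bar V_1\asymp j^{-3/2}$. For the forward construction and $j\le d/2$ we have $\bar V_1\ge cd^{-1/2}$.
\end{proof}

The average lies between the minimum and the maximum of a geometric Brownian motion on $[0,1]$. So an interval $I=[K_-,K_+]$ with $K_->0$ small and $K_+$ large covers $A$ for all $d$, with a fixed margin. We fix such an $I$.

\begin{theorem}\label{th:asian}
Consider the arithmetic Asian digital option $(\nu=0)$ or call $(\nu=1)$ with $d\ge4M_n$ dates.
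\begin{enumerate}[(i)]
\item With PCA, $\cV$ is typically of order $n^{-1}m^{-2(2\nu+1)}$. The lower bound holds for every orthogonal transform.
\item With the Brownian bridge, $\cV$ is typically of order $n^{-1}m^{-3(2\nu+1)/2}$.
\item With the forward construction, $\cV\ge cn^{-1}m^{-(2\nu+1)/2}$ with probability at least $1-2/n$.
\item Scrambled Sobol' points satisfy $\cV\ge cn^{-1}(m^{\beta+1}\log^2m)^{-(2\nu+1)}$, where $\beta=2$ for PCA and $\beta=3/2$ for the Brownian bridge.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{th:main} with $\beta=2$. For the Brownian bridge $\tau_U(M_n)\ge cM_n^{-2}$, and for the forward construction $\tau_U(M_n)\ge c$. Theorem~\ref{th:lower} gives the lower bounds in (ii) and (iii). The upper bound in (ii) follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:typical}(ii). Part (iv) is Theorem~\ref{th:sobol}(i).
\end{proof}

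\subsection{Stochastic differential equations}

Let $W$ be an $r$-dimensional Brownian motion, and consider the system
\[
dY_t=b_0(Y_t)\,dt+\sum_{i=1}^rb_i(Y_t)\,dW_t^i,\qquad A=h(Y_1),
\]
with a deterministic initial value. The vector fields $b_i$ are smooth with bounded derivatives of all positive orders. The function $h$ is smooth, and it and its derivatives grow at most polynomially. Here $d=\infty$. An orthogonal transform is an orthonormal basis $(u_j)$ of $L^2([0,1];\R^r)$, with coordinates $\int u_j\cdot dW$.

Let $\Psi_t$ be the derivative of $Y_t$ with respect to the initial value. Put $\Xi=\nabla h(Y_1)^\top\Psi_1$ and $Z_t^i=\Psi_t^{-1}b_i(Y_t)$. The Malliavin derivative of $A$ has components $\Xi Z_t^i$. By It\^o's formula,
\[
dZ_t^i=\zeta_t^{0,i}\,dt+\sum_{l=1}^r\zeta_t^{l,i}\,dW_t^l,\qquad\zeta_t^{l,i}=\Psi_t^{-1}[b_l,b_i](Y_t)\quad(l\ge1),
\]
where $[\cdot,\cdot]$ is the Lie bracket. The variables $\Xi$, $Z_t^i$ and $\zeta_t^{l,i}$, $l\ge0$, belong to all $\mathbb D^{k,q}$, uniformly in $t$. For these facts see Nualart \cite[Sections 2.2 and 2.3]{Nua}.

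Let $\Pi_t$ be the $r\times r$ matrix with entries $\Xi\zeta_t^{l,i}$. We say that the noise is \emph{non-commuting} if
\begin{align}\label{eq:noncomm}
\Theta_t=\E(\Pi_t^\top\Pi_t)\text{ is positive definite for every }t\in[0,1].
\end{align}
By continuity, $\Theta_t$ is then uniformly positive definite. For $r=2$ the matrix $\Pi_t$ is antisymmetric with a single free entry, and \eqref{eq:noncomm} only asks that this entry is not almost surely zero.

\begin{example}
Consider the stochastic volatility model
\begin{align*}
dY^1&=\big(\varrho-\tfrac12\sigma(Y^2)^2\big)dt+\sigma(Y^2)\big(\sqrt{1-\varsigma^2}\,dW^1+\varsigma\,dW^2\big),\\
dY^2&=a(Y^2)\,dt+\xi(Y^2)\,dW^2,
\end{align*}
with coefficients as above and $\sigma$ bounded. Let $A=Y_1^1$ be the log-price. The free entry of $\Pi_t$ is $\pm\sqrt{1-\varsigma^2}\,\sigma'(Y_t^2)\xi(Y_t^2)$. So \eqref{eq:noncomm} holds if $|\varsigma|<1$ and $\sigma'\xi$ has no zeros. Since $Y^1$ and its Euler approximations have uniformly bounded exponential moments of every order, what follows applies equally to the price $A=\exp(Y^1_1)$.
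\end{example}

\begin{proposition}\label{prop:sde}
Assume \eqref{eq:noncomm}. Then $A$ is regular and $\lambda_j\asymp j^{-2}$. For $v\in L^2([0,1];\R^r)$ and $V(t)=\int_t^1v$ we have
\begin{align}\label{eq:sdeupper}
\|\partial_vA\|_2\le C\big(|V(0)|+\|V\|_{L^2}\big).
\end{align}
For the Haar basis, that is, for the Brownian bridge construction, $\kappa_j\asymp1/j$ for all large $j$.
\end{proposition}

\begin{proof}
On the Hilbert space $\R^r\times L^2([0,1];\R^r)$ define
\[
\cS(y,V)=\Xi\sum_{i=1}^r\Big(y_iZ_0^i+\int_0^1V_i(t)\,dZ_t^i\Big).
\]
Integration by parts shows that $\partial_vA=\cS(V(0),V)$. The operator $\cS$ is bounded into every $\mathbb D^{k,q}$, $q\ge2$. This follows from the continuity of the Skorohod integral on the Sobolev spaces \cite[Proposition~1.5.7]{Nua} and the inequalities of Minkowski and H\"older. In particular \eqref{eq:sdeupper} holds.

We claim that
\begin{align}\label{eq:claim}
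\liminf\|\cS(y,V)\|_2>0\quad\text{along every weakly null sequence of unit vectors }(y,V).
\end{align}
Along such a sequence $y\to0$ and $\|V\|_{L^2}\to1$. The terms $\Xi\int V_i\zeta^{0,i}dt$ tend to $0$ almost surely, and in $L^2$ by dominated convergence. It remains to consider $\Xi N(1)$, where $N(t)=\sum_{i,l\ge1}\int_0^tV_i\zeta^{l,i}dW^l$. It\^o's formula for the products of the components $N_p$ gives
\[
\E\big((\Xi N(1))^2\big)=\int_0^1V^\top\Theta_tV\,dt+2\sum_{p,q}\E\Big(\Xi_p\Xi_q\int_0^1N_p\,dN_q\Big).
\]
The first term is at least $c\|V\|_{L^2}^2$. For fixed $p,q$ use the martingale representation $\Xi_p\Xi_q=\E(\Xi_p\Xi_q)+\sum_l\int H^l\,dW^l$. The corresponding expectation in the second term equals
\[
\sum_{i,l}\int_0^1V_i(t)\,\E\big(N_p(t)\,(\zeta_t^{l,i})_q\,H_t^l\big)\,dt .
\]
For fixed $t$, the map $V\mapsto N_p(t)$ is linear and bounded into $L^4$, so $N_p(t)\to0$ weakly in $L^4$. Hence the inner expectation tends to $0$ for almost every $t$. It is bounded by $C\|H_t^l\|_2$, which is square-integrable in $t$. So it tends to $0$ in $L^2([0,1])$, and \eqref{eq:claim} follows.

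By \eqref{eq:claim}, the kernel of $\cS$ is finite-dimensional. Moreover, $\cS$ is bounded below, as a map into $L^2$, on the orthogonal complement of the kernel. Otherwise there would be unit vectors in this complement whose images tend to $0$. A weak limit point of these vectors lies both in the kernel and in its complement, so it is $0$, contradicting \eqref{eq:claim}.

Let $x$ be the projection of $(V(0),V)$ onto this complement. Then $\partial_vA=\cS x$ and
\[
\|\nabla^k\partial_vA\|_q\le C_{k,q}\|x\|\le C_{k,q}'\|\partial_vA\|_2,
\]
which is \eqref{eq:regular}. On a subspace of finite codimension we have $\|\partial_vA\|_2\ge c\|V\|_{L^2}$. The singular values of $v\mapsto V$ are of order $1/j$, so the min-max principle gives $\lambda_j\ge cj^{-2}$.

For the $j$-th Haar function, $j>r$, we have $V(0)=0$ and $\|V\|_{L^2}\asymp1/j$. The normalized functions $V$ tend weakly to $0$ because their supports shrink. So \eqref{eq:sdeupper} and \eqref{eq:claim} give $\kappa_j\asymp1/j$ for large $j$. Finally, \eqref{eq:fan} yields $\lambda_j\le Cj^{-2}$.
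\end{proof}

In practice $A$ is replaced by its Euler--Maruyama approximation $\tilde A$ with $d_0$ steps, which is a function on $\R^{rd_0}$. To balance a bias of order $1/d_0$ against the sampling error, one takes $d_0$ near $\sqrt n$. The next theorem needs much less.

\begin{theorem}\label{th:sde}
Assume \eqref{eq:noncomm}, let $I$ be a bounded interval that covers $A$, and consider the integrands $\psi_\nu(\tilde A(Ux)-K)$. There is a constant $C_1$ such that the following holds for $d_0\ge C_1m^3$.
\begin{enumerate}[(i)]
\item With the Brownian bridge or PCA construction, $\cV$ is typically of order $n^{-1}m^{-(2\nu+1)}$.
\item The lower bound in {\rm(i)} holds for every orthogonal transform of $\R^{rd_0}$.
\item If $d_0\ge C_1m^7$, scrambled Sobol' points with the Brownian bridge satisfy $\cV\ge cn^{-1}(m\log m)^{-2(2\nu+1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The columns of $U$ form an orthonormal basis of the step functions on the time grid. Extend it to a basis of $L^2([0,1];\R^r)$ by the Haar functions of the $d_0$ subintervals, ordered by scale. Then $\tilde A$ depends only on the first $rd_0$ coordinates. For the Brownian bridge the extended basis is the Haar basis. For PCA, taken in each component and ordered by eigenvalue, \eqref{eq:pca} shows that the $j$-th path is bounded by $C/j$. In both cases \eqref{eq:sdeupper} gives \eqref{eq:decay} with $\beta=1$, uniformly in $d_0$.

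Let $\tilde\cE$ be defined like $\cE$, with $\tilde A$ in place of $A$. We have $\|A-\tilde A\|_2\le Cd_0^{-1/2}$ by the strong convergence of the Euler scheme \cite{KP}. So for every set $S$,
\[
\big(\cE(S)^{1/2}-\tilde\cE(S)^{1/2}\big)^2\le\int_I\|\psi_\nu(A-K)-\psi_\nu(\tilde A-K)\|_2^2\,dK\le Cd_0^{-(\nu+1)/2}.
\]
Indeed, the integral is at most $\E(|A-\tilde A|)$ for $\nu=0$, and at most $|I|\,\|A-\tilde A\|_2^2$ for $\nu=1$.

By Proposition~\ref{prop:sde}, the sets $S$ used in Theorem~\ref{th:lower} and Proposition~\ref{prop:upper} satisfy $\cE(S)\ge cm^{-(2\nu+1)}$ and $\cE(S)\le Cm^{-(2\nu+1)}$, respectively. The set used in Theorem~\ref{th:sobol}(i) satisfies $\cE(S)\ge c(m\log m)^{-2(2\nu+1)}$. For $C_1$ large, these bounds carry over to $\tilde\cE$ with other constants. Now apply Lemmas~\ref{lem:typical} and~\ref{lem:sobol} to the integrands built from $\tilde A$.
\end{proof}

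\section{Conclusion}\label{sec:conclusion}

We have determined the dimension-uniform order of the variance of typical scrambled nets for calls and digitals on a regular underlying. The gain over Monte Carlo is a power of $\log n$. Its exponent is the product of the roughness exponent $2\alpha$ of the payoff and the decay exponent $\beta$ of the gradient in the chosen basis. The eigenvectors of $\E(\nabla A\nabla A^\top)$ maximize this exponent over all orthogonal transforms. This justifies a known heuristic, ranks the classical path constructions, and covers SDEs with multiplicative noise.

Several questions remain. Our bounds concern the variance integrated over the strike. The lower bounds therefore hold for the worst strike in $I$, but we have not proved them for each fixed strike. For Sobol' points we have only lower bounds, and their exponents are weaker than those for random nets; the exact order is open. We have not treated lattice rules.

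Finally, the lower bounds use the fact that the points of the net are well separated in many coordinates at once. They do not apply to preintegration, and we make no claim about point sets that imitate it by placing many points along a single direction. Our results show that some step of this kind, and not only a better orthogonal transform, is needed to gain a power of $n$ uniformly in the dimension.

\end{document}
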